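\documentclass[10pt]{article}
\usepackage[a4paper,textwidth=15.75cm,textheight=23.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MGLR}{\mathrm{MGL}\mathbb R}
\newcommand{\MR}{\mathrm M\mathbb R}
\newcommand{\MZ}{\mathrm M\mathbb Z}
\newcommand{\MB}{\mathrm M\underline{\mathbb Z}}
\newcommand{\HB}{\mathrm H\underline{\mathbb Z}}
\newcommand{\HH}{\mathbf H}
\newcommand{\EG}{\mathbf EG}
\newcommand{\BG}{\mathbf BG}
\newcommand{\Et}{\widetilde{\mathbf E}G}
\newcommand{\one}{\mathbf 1}
\newcommand{\uu}{\mathbf u}
\newcommand{\Zs}[1]{\mathbb Z\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Hom}{Hom}
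\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Bredon motivic cohomology and the slices of motivic Real cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field of characteristic zero we determine the slices of the motivic Real cobordism spectrum $\MGLR$ of Hu, Kriz and Ormsby. The $n$-th slice is a sum of explicit suspensions of the $C_2$-equivariant Bredon motivic cohomology spectrum, one for each partition of $n$. This is a common refinement of the slice theorems for algebraic cobordism and for topological Real cobordism.

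Over fields of finite virtual $2$-cohomological dimension, we prove that the resulting spectral sequence converges to the $\eta$-completion of $\MGLR$, and that this completion is cofree.

\paragraph{Mathematics Subject Classification 2020.} Primary: 14F42, 55P91. Secondary: 55N22, 55P42.
\end{abstract}

\tableofcontents

\section{Introduction}

Ordinary cohomology owes much of its usefulness to the spectral sequences that lead from it to other cohomology theories. For smooth varieties, the central example comes from the theorem of Hopkins--Morel and Hoyois \cite{Ho15}, which filters algebraic cobordism by motivic cohomology. For spaces with involution, it comes from the work of Hu--Kriz \cite{HK} and Hill--Hopkins--Ravenel \cite{HHR}, which filters Real cobordism by Bredon cohomology. For varieties with involution, both ends of such a spectral sequence have been available for some time. Bredon motivic cohomology was introduced in \cite{HVO0,HVO1}, and motivic Real cobordism $\MGLR$ in \cite{HKO}.

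The mod $2$ coefficients of Bredon motivic cohomology were computed over the complex numbers by Heller, Voineagu and {\O}stv{\ae}r \cite{HVO2}, and over the real numbers by Deng and Voineagu \cite{DV}. Both papers are motivated by applications to other invariants, and both name motivic Real cobordism as a companion theory. To our knowledge, no filtration of $\MGLR$ by Bredon motivic cohomology has been constructed. In this paper we construct one, identify all its layers integrally, and prove that it converges.

The proofs of the two classical theorems divide the cobordism spectrum by polynomial generators of the Lazard ring. The difficulty in our case is that there are two motivic spheres with the same underlying sphere and the same Betti realization. A class in the Lazard ring therefore has a whole line of possible degrees, and the correct degree turns out to depend on the class. We find the slices by a dimension count in the style of Smith theory. No multiplication on $\MGLR$ is used.

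The closest earlier work is that of Ellis \cite{E}, who studied the geometric fixed points of $\MGLR$ and computed their homotopy groups. Our Proposition \ref{thom} is a result of this kind; we prove it because we need the exact bidegrees. The characteristic classes of Section 2 refine those of Smirnov--Vishik \cite{SV} and Tanania \cite{Ta}, and come from the same Gysin induction. Heller and {\O}stv{\ae}r have announced that Bredon motivic cohomology is a zero slice of the equivariant sphere (see the introduction of \cite{HVO1}). We do not use that statement, and we define our own filtration below.

We first recall the results on which the proofs depend. Throughout, $G=C_2$ and $k$ is a field of characteristic zero.

\subsection{Equivariant motivic homotopy theory}

We work in the stable $\infty$-category $\SH^G(k)$ of \cite{Ho17,HVO1}. Objects of $\SH(k)$ are given the trivial action. Let $S^\sigma$ be the cofiber of $G_+\to S^0$. Let $S_t$ and $S_t^\sigma$ be $(\mathbb G_m,1)$ with the trivial action and with the inversion action. Then $T=S^1\wedge S_t$ and $T^\sigma=S^\sigma\wedge S^\sigma_t$. The spheres relevant to Real theories are the other two products,
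\[
S^\alpha=S^1\wedge S^\sigma_t,\qquad S^\beta=S^\sigma\wedge S_t .
\]
In the indexing of \cite{DV}, $\alpha=(1+\sigma,\sigma)$ and $\beta=(1+\sigma,1)$. For $d=i\alpha+j\beta$ we put $|d|=i+j$. We have
\begin{equation}\label{sphere}
S^d\simeq T^{j+i\sigma}\wedge S^{(i-j)(1-\sigma)}.
\end{equation}

Let $\EG_+\to S^0\to\Et$ be the motivic isotropy sequence, with $\EG=\colim_n\A(n\sigma)\setminus0$ and $\Et=\colim_nT^{n\sigma}$. Put $\BG=\EG/G$. We call $E$ \emph{free} if $\EG_+\wedge E\simeq E$, and \emph{local} if $E\simeq\Et\wedge E$. An object is \emph{built from} a class if it lies in the closure of that class under colimits and extensions. It is \emph{$n$-connective} if it is built from the $S^n\wedge S_t^q\wedge X_+$ with $q\in\Z$ and $X$ smooth. The following facts are in \cite{GH} and \cite{Ba22}.

\begin{itemize}
\item[(G1)] The geometric fixed point functor $\Phi E=(\Et\wedge E)^G$ is symmetric monoidal, preserves colimits and sends $X_+$ to $X^G_+$. It identifies the local objects with $\SH(k)$. In particular $\Phi S^{i\alpha+j\beta}=S^{i+j,j}$.
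\item[(G2)] The free objects are generated by the $T^n\wedge X_+$ with $X$ free. For $E\in\SH(k)$ and $X$ free we have $[X_+,E]=[(X/G)_+,E]$ and $(\EG_+\wedge E)^G\simeq\BG_+\wedge E$.
\item[(G3)] The $S_t^q\wedge X_+$ are compact generators of $\SH^G(k)$, and $(-)^G$ preserves $n$-connective objects.
\end{itemize}

For $k\subset\C$, complex Betti realization $\Re$ takes values in genuine $G$-spectra, commutes with $\Phi$, and sends $S^d$ to $S^{|d|(1+\sigma)}$.

\subsection{Bredon motivic cohomology}

Let $\MZ$ and $\HH=\MZ/2$ be the motivic Eilenberg--MacLane spectra in $\SH(k)$. Bredon motivic cohomology $H^\star_G(-,\Z)$ is represented by a commutative ring spectrum $\MB\in\SH^G(k)$, compatible with field extensions. By \cite{HVO1} it has these properties.

\begin{itemize}
\item[(B1)] $\MB^G\simeq\MZ$, and the adjoint map $\MZ\to\MB$ is an equivalence after smashing with $\EG_+$.
\item[(B2)] $\EG_+\wedge T^\sigma\wedge\MB\simeq\EG_+\wedge T\wedge\MB$ as $\MB$-modules.
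\item[(B3)] $\Re\MB\simeq\HB$.
\end{itemize}

We use the following nonequivariant results. Here $f_n$ and $s_n$ are Voevodsky's effective covers and slices, and $L=\bigoplus L_n$ is the Lazard ring, with $L_n=\pi_{2n}\mathrm{MU}$.

\begin{itemize}
\item[(A1)] The fiber $I$ of $\one\to\MZ$ is $1$-effective \cite{V3}. The complex $\Z/2(w)$ is the truncation in degrees $\le w$ of the derived direct image of the \'etale sheaf $\Z/2$ \cite{V2}. In particular mod $2$ motivic cohomology of smooth schemes vanishes in negative degrees.
\item[(A2)] \cite{V1,V4}, \cite[\S5]{Ho15}. The module $\HH\wedge\HH$ is free on the monomials in $\tau_r$ ($r\ge0$) and $\xi_r$ ($r\ge1$) that are square-free in the $\tau_r$. These generators have bidegrees $(2^{r+1}-1,2^r-1)$ and $(2^{r+1}-2,2^r-1)$. Over $\C$ we have $\pi_{**}\HH=\F_2[\tau]$ and $\tau_r^2=\tau\xi_{r+1}$. Realization sends $\tau,\tau_r,\xi_r$ to $1,\zeta_{r+1},\zeta_r^2$, where the $\zeta_r$ are Milnor's generators. The algebra $\HH_{**}\MZ$ is free over $\F_2[\tau]$, and $\HH_{**}\MZ/\tau\to\HH_{**}\HH/(\tau,\tau_0)$ is an isomorphism.
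\item[(A3)] \cite{Ho15,Sp}. The spectrum $\MZ$ is the quotient of $\MGL$ by generators of $L$, and $s_n\MGL\simeq T^n\wedge\MZ\otimes L_n$. Hence $\MZ$ is built from spheres $S^{p,q}$ with $p\geq2q\ge0$, and the $\MZ$-module $\MZ\wedge\MZ$ has finitely many cells in each weight.
\item[(A4)] An effective $0$-connective spectrum is built from the $X_+$ \cite{Ba17}. For a bounded below spectrum, $\MZ$-nilpotent completion is $\eta$-completion and $\HH$-nilpotent completion is $(2,\eta)$-completion \cite{Ma}.
\end{itemize}

\subsection{Real cobordism}

Let $\MR$ be topological Real cobordism. We write $P_n\MR$ for its $2n$-slice cover. Put $V=L/2$. By \cite{HK} and \cite[Theorems 6.1 and 9.9]{HHR} we have:

\begin{itemize}
\item[(R1)] $P_n\MR/P_{n+1}\MR\simeq S^{n(1+\sigma)}\wedge\HB\otimes L_n$.
\item[(R2)] On geometric fixed points this filtration gives a multiplicative spectral sequence with first page $V[b]$. Here $V_n$ has degree and filtration $n$, while $b$ has degree $2$ and filtration $0$. There are polynomial generators $v_r\in V_{2^r-1}$ such that all differentials follow from $V$-linearity, the Leibniz rule and
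$b^{2^{r-1}}\mapsto v_r$.
With $\mathfrak a_r=(v_1,\dots,v_r)$, the abutment is $\pi_*\mathrm{MO}=V/\mathfrak a_\infty$. The Tate spectral sequence is obtained by inverting $b$.
\end{itemize}

The motivic spectrum is defined as in \cite{HKO}. For $x,y\in\A^n$ put $\langle x,y\rangle=\sum_i(-1)^{n-i}x_iy_i$. Let $U_n$ be $GL_n$ with the involution $g\mapsto\bar g$ determined by $\langle gx,\bar gy\rangle=\langle x,y\rangle$. It acts by $(gx,\bar gy)$ on the quadric
\[
Q_n=\{(x,y):\langle x,y\rangle=1\},
\]
whose involution exchanges $x$ and $y$. Let $\widetilde Q_n$ be the unreduced suspension. We write $(-)_{hU_n}$ for the simplicial bar construction and $BU_n=(\mathrm{pt})_{hU_n}$. There are $U_{2m}$-equivariant equivalences $S^{\alpha+\beta}\wedge\widetilde Q_{2m}\simeq\widetilde Q_{2m+2}$ (Lemma \ref{quadric}), and
\[
\MGLR=\colim_mM_m,\qquad M_m=S^{-m(\alpha+\beta)}\wedge(\widetilde Q_{2m})_{hU_{2m}}.
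\]
Our results hold for any choice of these equivalences.

\subsection{Our results}

\begin{definition}
Let $\mathcal S_n\subset\SH^G(k)$ consist of the objects built from
\[
S^d\wedge X_+\quad(|d|\ge n)\qquad\text{and}\qquad S^s\wedge T^n\wedge Y_+\quad(s\in\Z),
\]
where $X$ and $Y$ are smooth $G$-schemes and $Y$ is free. Let $P_nE\to E$ be the coreflection onto $\mathcal S_n$, and put $P^nE=E/P_{n+1}E$. The \emph{$n$-th Real slice} of $E$ is $P^n_nE=P_nE/P_{n+1}E$.
\end{definition}

For $m\ge1$ put $c(m)=\lceil m/2\rceil\alpha+\lfloor m/2\rfloor\beta$ and
\[
d(m)=\begin{cases}
c(m)-\alpha+\beta& m=2^r-1,\ r\ge1,\\
c(m)+\alpha-\beta& m=2^{r+1}-2,\ r\ge1,\\
c(m)&\text{otherwise.}
\end{cases}
\]
For a partition $\lambda$, let $c(\lambda)$ and $d(\lambda)$ be the sums over its parts. Let $j(\lambda)$ be the coefficient of $\beta$ in $d(\lambda)$. Our main result is proved in Section 5.

\begin{theorem}\label{main}
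Let $k$ be a field of characteristic zero. Then $\MGLR\in\mathcal S_0$, and for all $n\ge0$
\[
P^n_n\MGLR\simeq\bigoplus_{\lambda\vdash n}S^{d(\lambda)}\wedge\MB .
\]
In particular, Bredon motivic cohomology is the zero slice of motivic Real cobordism.
\end{theorem}

The first degrees are
\[
\begin{array}{c|cccccccc}
m&1&2&3&4&5&6&7&8\\\hline
d(m)&\beta&2\alpha&\alpha+2\beta&2\alpha+2\beta&3\alpha+2\beta&4\alpha+2\beta&3\alpha+4\beta&4\alpha+4\beta
\end{array}
\]
The two exceptional families are invisible both in $\MGL$ and in $\MR$. They are forced: the slices determine the multiset of the $d(\lambda)$ (Remark \ref{forced}).

In Section 6 we prove convergence, together with the motivic form of the Hu--Kriz completion theorem for $\MR$.

\begin{theorem}\label{conv}
Suppose in addition that $k(\sqrt{-1})$ has finite $2$-cohomological dimension.
\begin{enumerate}
\item[(a)] $\MGLR^\wedge_\eta\simeq\lim_nP^n\MGLR$. Thus for every smooth $G$-scheme $X$ there is a conditionally convergent spectral sequence
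\[
E_1^{n,\star}=\bigoplus_{\lambda\vdash n}H_G^{\star+d(\lambda)}(X,\Z)\Longrightarrow(\MGLR^\wedge_\eta)^\star(X).
\]
\item[(b)] The map $\MGLR^\wedge_\eta\to F(\EG_+,\MGLR^\wedge_\eta)$ is an equivalence.
\end{enumerate}
\end{theorem}

For $X=\operatorname{Spec}\R$, the mod $2$ form of this spectral sequence starts from shifted copies of the groups computed in \cite{DV}. Over $\C$ we obtain a Real form of Quillen's theorem.

\begin{corollary}\label{quillen}
Let $k=\C$ and $i+j=n\ge0$. Forgetting the action embeds $\pi_{i\alpha+j\beta}\MGLR^\wedge_{2,\eta}$ in $L_n\otimes\Z_2$. The cokernel is an $\F_2$-vector space of dimension $\#\{\lambda\vdash n:j(\lambda)<j\}$.
\end{corollary}

The paper is organized along the isotropy sequence. Section 2 computes the Bredon motivic homology of $\MGLR$. Section 3 treats the geometric fixed points and Section 4 the free part. Section 5 glues the two answers, and Section 6 passes to the limit.

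\medskip\noindent{\bf Notation.}
\begin{itemize}
\item $M=\MGLR$.
\item $|\lambda|$ is the size of a partition and $o(\lambda)$ is its number of odd parts. We put $e(\lambda)=|\lambda|-2j(\lambda)$. Thus $o(\lambda)$ and $e(\lambda)$ are the values of $i-j$ for $c(\lambda)$ and $d(\lambda)$.
\item $r(\lambda)$ is the least $r$ such that $2^r-1$ is a part of $\lambda$, and $r(\lambda)=\infty$ if there is none.
\item $\mathcal T_n\subset\SH(k)$ consists of the objects built from the $S^{n,q}\wedge X_+$, $q\in\Z$. By (A1), $H^{p,*}(Y,\Z/2)=0$ for $Y\in\mathcal T_n$ and $p<n$.
\item $F(-,-)$ is the internal function spectrum, and $Y_\C$ is the base change of $Y$ to $\C$.
\end{itemize}

\section{Bredon motivic cohomology of $\MGLR$}

In this section we establish the vanishing results for the Real slice filtration. We then construct Chern classes and compute $\MB\wedge M$.

\subsection{The Real slice filtration}

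A free spectrum is \emph{$n$-effective} if it lies in the localizing subcategory generated by the $T^n\wedge X_+$ with $X$ free. As usual this gives colimit-preserving functors $f_n$ and $s_n$ on free spectra. For $X$ free, $\sigma$ descends to a line bundle on $X/G$, so $T^{\pm\sigma}\wedge X_+$ is Zariski locally $T^{\pm1}\wedge X_+$. Also $S^{\pm\sigma}$ is a finite complex with cells $S^0$ and $G_+$. By \eqref{sphere}, smashing with $S^d$ therefore shifts the effective filtration by exactly $|d|$. By (B1) and (G2), $\EG_+\wedge\MB$ is a zero slice. Hence $\EG_+\wedge S^d\wedge\MB$ is a $|d|$-slice.

\begin{lemma}\label{crit}
$E\in\mathcal S_n$ if and only if $\EG_+\wedge E$ is $n$-effective and $\Phi E\in\mathcal T_n$.
\end{lemma}
\begin{proof}
The generators satisfy both conditions. Conversely, $\mathcal S_n$ contains all $n$-effective free spectra. It therefore contains $\Et\wedge S^{n,q}\wedge X_+\simeq\Et\wedge S^{(n-q)\alpha+q\beta}\wedge X_+$. Now apply (G1) and the isotropy sequence.
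\end{proof}

The next formulas are well known; compare \cite{HVO1,HVO2}.

\begin{lemma}\label{phiMZ}
$\displaystyle\Phi\MB\simeq\bigoplus_{s\ge0}\Sigma^{2s,s}\HH$ and $\displaystyle F(\Et,\MB)^G\simeq\prod_{s<0}\Sigma^{2s-1,s}\HH$.
\end{lemma}
\begin{proof}
The Gysin sequence of $\mathcal O(-2)$ on $\mathbb P^\infty$ gives $\MZ\wedge\BG_+\simeq\MZ\oplus\bigoplus_{s\ge1}\Sigma^{2s-1,s}\HH$. By (G2) and (B1), $\Phi\MB$ is the cofiber of a map from this spectrum to $\MZ$. The map is the transfer $2$ on the first summand. It is zero on the others, which are $1$-effective. The second spectrum is the fiber of the split injection $\MZ\to F(\BG_+,\MZ)$.
\end{proof}

In particular $\MB$ is $0$-connective. Moreover $H^{*,0}_G(X,\Z)=H^{*,0}((X\times\EG)/G,\Z)$, which is $\Z$ in degree zero when $X$ is connected.

\begin{lemma}\label{vanish}
Let $s\in\Z$.
\begin{enumerate}
\item[(a)] If $\Phi E\in\mathcal T_n$ and $|d|+s\le n+2$, then $[\Et\wedge E,S^{d+s}\wedge\MB]=0$.
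\item[(b)] If $E\in\mathcal S_n$, $|d|<n$ and $s\le3$, then $[E,S^{d+s}\wedge\MB]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{phiMZ}, the group in (a) is a product of groups $H^{p,*}(\Phi E,\Z/2)$ with $p\le|d|+s-3<n$. For (b), note also that there are no maps from an $n$-effective free spectrum to a $|d|$-slice.
\end{proof}

\subsection{Chern classes}

\begin{lemma}\label{quadric}
\begin{enumerate}
\item[(a)] There is a $U_{n-2}$-equivariant equivalence $\widetilde Q_n\simeq S^{\alpha+\beta}\wedge\widetilde Q_{n-2}$. Hence $\widetilde Q_n\simeq S^{c(n)}$.
\item[(b)] For any spectrum $S$ with $U_n$-action there is a cofiber sequence
$S_{hU_{n-1}}\to S_{hU_n}\to(S\wedge\widetilde Q_n)_{hU_n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In suitable linear coordinates, $x_ny_n-x_{n-1}y_{n-1}$ is the dot product of two vectors $z,w\in\A(1+\sigma)$. Over $\{z\ne0\}$ both $Q_n$ and $\A^{2n}$ are affine bundles. The locus $z=0$ meets $Q_n$ transversally in $Q_{n-2}\times\A(1+\sigma)$. Purity gives $\A^{2n}/Q_n\simeq T^{1+\sigma}\wedge(\A^{2n-4}/Q_{n-2})$, naturally for the action of $U_{n-2}$. Finally $\widetilde Q_0=S^0$ and $Q_1=S_t^\sigma$.

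(b) The stabilizer of the point $x=y=(0,\dots,0,1)$ is $U_{n-1}$. The points of the equivariant Nisnevich topology are henselian semilocal rings with involution and one closed orbit. Over such a ring the unitary group acts transitively on vectors of length one, by Witt's theorem and Hensel's lemma. So $Q_n=U_n/U_{n-1}$ as a sheaf, and $(S\wedge Q_{n+})_{hU_n}\simeq S_{hU_{n-1}}$.
\end{proof}

\begin{remark}\label{range}
The bar construction shows that $M$ is built from the $X_+$, and that $M/M_m$ is built from the $S^{c(n)}\wedge X_+$ with $n>2m$. In particular $M\in\mathcal S_0$.

After forgetting the involution, $(x,y)\mapsto x$ is a $GL_n$-equivariant equivalence $Q_n\to\A^n\setminus0$. Over $\C$ we may rescale the form to $\sum x_iy_i$. Then $U_n(\C)$ and $Q_n(\C)$ retract equivariantly onto the unitary group and the unit sphere with complex conjugation. Thus the underlying spectrum of $M_m$ is the $2m$-th stage of $\MGL$, and $\Re M_m$ is the $2m$-th stage of $\MR$. Taking $m$ large identifies the underlying slice tower of $M$ with that of $\MGL$, and the slice tower of $\Re M$ with that of $\MR$, in any prescribed finite range. Every use of (A3), (R1) and (R2) for $M$ below involves only such a range.
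\end{remark}

The schemes $U_n^{\times s}$ are connected. The spectral sequence of the bar construction, in weight zero, therefore gives a Thom class in $\widetilde H_G^{c(n)}((\widetilde Q_n)_{hU_n},\Z)\cong\Z$. It induces an equivalence
\[
\MB\wedge(\widetilde Q_n)_{hU_n}\simeq S^{c(n)}\wedge\MB\wedge BU_{n+},
\]
because it does so on each term of the bar construction. Let $c_n\in H_G^{c(n)}(BU_n,\Z)$ be the Euler class. By Lemmas \ref{quadric} and \ref{vanish}(b), it extends uniquely to $BU_{n'}$ for $n'\ge n$. Choose the signs of the Thom classes $\uu$ of the $M_m$ compatibly. In the same way we obtain classes $c_\lambda\uu\in\widetilde H_G^{c(\lambda)}(M,\Z)$, where $c_\lambda=\prod c_{\lambda_i}$. By construction $c_n$ realizes to the Real Chern class, up to sign.

\begin{proposition}\label{homology}
The fiber of
\[
(c_\lambda\uu):\MB\wedge M\longrightarrow\bigoplus_{|\lambda|<N}S^{c(\lambda)}\wedge\MB
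\]
is $\lceil N/2\rceil$-connective, and its smash product with $\EG_+$ is $N$-effective.
\end{proposition}
\begin{proof}
By the Thom isomorphism it suffices to treat the fiber $K(n,N)$ of the map on $\MB\wedge BU_{n+}$ given by the $c_\lambda$ with $|\lambda|<N$ and all parts at most $n$. The claim is clear if $n=0$ or $N\le0$. Lemma \ref{quadric} gives the Gysin sequence
\[
\MB\wedge BU_{n-1\,+}\to\MB\wedge BU_{n+}\xrightarrow{c_n}S^{c(n)}\wedge\MB\wedge BU_{n+}.
\]
Sort the partitions according to whether $n$ is a part. We get a cofiber sequence
$K(n-1,N)\to K(n,N)\to S^{c(n)}\wedge K(n,N-n)$.
Since $S^{c(n)}$ is $\lceil n/2\rceil$-connective, the claim follows by induction.
\end{proof}

\section{Geometric fixed points of $\MGLR$}

In this section $k=\Q$. We show that connectivity of certain spectra can be tested over $\C$, and we split $\Phi M$.

\subsection{Extensions of Eilenberg--MacLane spectra}

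Call a sum $\bigoplus_i\Sigma^{p_i,w_i}\HH$ \emph{admissible} if, for all $q$ and $c$, only finitely many $i$ satisfy $w_i\ge q$ and $p_i-w_i\le c$. Such a sum is also the product, by the vanishing range of motivic cohomology. Both spectra of Lemma \ref{phiMZ} are admissible. Let $\mathcal H\subset\SH(\Q)$ be the smallest full stable subcategory containing the admissible sums. The functor $f_w$ selects the summands with $w_i\ge w$. So it preserves $\mathcal H$ and commutes there with field extensions.

\begin{lemma}\label{hurewicz}
\begin{enumerate}
\item[(a)] Let $E$ lie in the stable subcategory of $\HH$-modules generated by the effective admissible sums. If $\pi_{p,*}(E_\C/\tau)=0$ for $p<n$, then $E\in\mathcal T_n$. If this holds for all $p$, then $E=0$.
\item[(b)] If $Y\in\mathcal H$ is effective and $\pi_{p,*}Y_\C=0$ for $p<n$, then $Y\in\mathcal T_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
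(a) The $\HH$-modules generated by $\Sigma^{0,w}\HH$ form the derived category of $\F_2$. So $s_wE$ is a sum of copies of $\Sigma^{p,w}\HH$. Since $\pi_{**}(\HH_\C/\tau)=\F_2$, the multiplicity is $\dim\pi_{p,w}(E_\C/\tau)$. For large $w$, $f_wE$ is a finite extension of admissible sums in which all $p_i-w_i$, and hence all $p_i$, are as large as we please. Both claims follow.

(b) By (A3), $\HH$ is built from spheres $S^{p,q}$ with $p\ge0$. So $\pi_{p,*}(\HH\wedge Y)_\C=0$ for $p<n$, and $\HH\wedge Y\in\mathcal T_n$ by (A2) and (a). Let $J$ be the fiber of $\one\to\HH$. It is effective and $0$-connective, so smashing with $J$ preserves $\mathcal T_n$ by (A4). As $Y$ is a finite extension of $\HH$-modules, $J^{\wedge s}\wedge Y\to Y$ is null for some $s$. Hence $Y$ is a retract of an extension of the $J^{\wedge i}\wedge\HH\wedge Y$, $i<s$.
\end{proof}

\subsection{The splitting}

We will use the following theorem of Milnor and Moore \cite[3.9 and 4.4]{MM} twice, as in the classical computations of cobordism rings. Let $A$ be a connected Hopf algebra over a field and $N$ a connected $A$-module coalgebra. If $a\mapsto a\cdot1$ is injective on primitives, then it is injective and $N$ is a free $A$-module.

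We will also use two identities twice. The first follows from the definition of $d(m)$:
\begin{equation}\label{series}
\sum_\lambda x^{|\lambda|}y^{o(\lambda)}=\prod_{m=2^r-1}\frac{1+x^my}{1-x^{2m}}\ \cdot\sum_{r(\lambda)=\infty}x^{|\lambda|}y^{e(\lambda)} .
\end{equation}
The second is Newton's formula. Let $f(t)$ be a power series with constant term $1$ over an $\F_2$-algebra. Expand $\prod_if(t_i)$ in monomials in the elementary symmetric functions of the $t_i$, and let $a_n$ be the coefficient of the $n$-th elementary symmetric function. Then
\begin{equation}\label{newton}
\textstyle\sum_{n\ge1}a_nt^n=tf'/f,\quad\text{which equals }1+1/f\text{ if }f-1\text{ has only odd powers of }t.
\end{equation}

\begin{proposition}\label{thom}
$\displaystyle\Phi M\simeq\bigoplus_{r(\lambda)=\infty}\Sigma^{|\lambda|,j(\lambda)}\HH$. This sum is admissible.
\end{proposition}
\begin{proof}
Admissibility holds because $0\le j(\lambda)\le|\lambda|/2$ when $r(\lambda)=\infty$. Apply $\Phi$ to Proposition \ref{homology} and extend scalars along the ring map $\Phi\MB\to s_0\Phi\MB=\HH$. This gives
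\[
\HH\wedge\Phi M\simeq\bigoplus_\lambda\Sigma^{|\lambda|,(|\lambda|-o(\lambda))/2}\HH .
\]
The projections realize to the classes $w_\lambda\uu\in H^*(\mathrm{MO},\F_2)$, since the Euler class $c_n$ becomes the Stiefel--Whitney class $w_n$.

Hence $N=H^{**}(\Phi M_\C,\Z/2)/\tau$ is the associated graded of $H^*(\mathrm{MO},\F_2)$ for the increasing filtration in which $w_n$ has weight $\lfloor n/2\rfloor$. The Whitney coproduct respects this filtration. By the classical Cartan formula, $N$ is a module coalgebra over the reduction $A$ of the $\C$-motivic Steenrod algebra modulo $\tau$.

The primitives of $A$ are dual to the $\tau_r$ and $\xi_r$, and lie in distinct degrees. The total Milnor operation multiplies $\uu$ by $\prod f(t_i)$, with $f(t)=1+\sum_{r\ge1}\zeta_rt^{2^r-1}$. By \eqref{newton}, the coefficient of $w_n\uu$ contains the monomial $\zeta_r$ if $n=2^r-1$, and $\zeta_r^2$ if $n=2^{r+1}-2$. These monomials are the realizations of $\tau_{r-1}$ and $\xi_r$, which have weight exactly $\lfloor n/2\rfloor$. So every primitive acts nontrivially on $\uu\in N$, and $N$ is free over $A$.

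Record bidegree $(p,q)$ by $x^py^{p-2q}$. The left side of \eqref{series} is then the Poincar\'e series of $N$, and the product is that of $A$. Choose an $A$-basis among the classes $w_\lambda\uu$. These are defined over $\Q$, so they give a map from $\Phi M$ to the asserted sum. Its cofiber $Z$ is bounded below, and $\HH\wedge Z=0$ by Lemma \ref{hurewicz}(a). By (A4), $Z/(2,\eta)=0$.

It remains to prove that $\Phi M[1/2]/\eta=0$ and $\Phi M[\eta^{-1}]=0$. Indeed, the same then holds for $Z$, so that $Z/\eta=Z[1/2]/\eta=0$ and $Z=Z[\eta^{-1}]=0$.

Let $O_n=U_n^G$ and $S=T^{-m-1}\wedge\widetilde Q_{2m+2}^G\simeq\one$. The map $\Phi M_m\to\Phi M_{m+1}$ is $S_{hO_{2m}}\to S_{hO_{2m+2}}$, and it factors through $(S_{hO_{2m}})_{hO_2}$. Consider two $O_{2m}$-equivariant maps: the map $1-g:S\to S$ for a reflection $g\in O_2(\Q)$, and the reduced action map $S_t\wedge S\to S$ of $SO_2=\mathbb G_m$. On homotopy orbits, both become null after composition with $\Phi M_m\to\Phi M_{m+1}$.

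Now $Q_{2m+2}^G$ is the quadric $\sum z_iw_i=1$, which is equivalent to $\A^{m+1}\setminus0$. The reflection has degree $-1$ on complex points. So $1-g\in GW(\Q)$ has rank $2$, and it acts invertibly on $S[1/2]/\eta$. The group $SO_2$ scales one coordinate of $\A^{m+1}$, so the reduced action map is $\eta$ up to a unit. An equivalence remains one on homotopy orbits. Hence $\Phi M_m\to\Phi M_{m+1}$ becomes null after applying either $(-)[1/2]/\eta$ or $(-)[\eta^{-1}]$.
\end{proof}

\section{The slices of $\EG_+\wedge\MGLR$}

In this section all spectra are free, and we omit $\EG_+$ from the notation. Thus $\MB=\MZ$. The main result is Theorem \ref{borel}.

\subsection{Complexes of permutation modules}

Let $\mathcal A$ be the bounded homotopy category of finitely generated permutation $\Z G$-modules. Let $X,Y$ be finite $G$-sets. By (A1) and (G2),
\[
[X_+\wedge\MZ,\Sigma^sY_+\wedge\MZ]=H^{s,0}((X\times Y\times\EG)/G,\Z).
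\]
This is $\Hom_G(\Z X,\Z Y)$ for $s=0$ and zero otherwise. The same holds for maps of $\MZ$-modules. Hence $\mathcal A$ is identified with the stable subcategory generated by $\MZ$ and $G_+\wedge\MZ$, and $\otimes$ corresponds to $\wedge_{\MZ}$. Its objects are zero slices, and it does not depend on $k$.

Write $\Zs e$ for $S^{e(1-\sigma)}\wedge\MZ$. It is the complex
\[
\Z\to\Z G\to\dots\to\Z G\quad(e\ge0),\qquad\Z G\to\dots\to\Z G\to\Z\quad(e\le0),
\]
with $\Z$ in homological degree $e$ and the opposite end in degree $0$. Its homology is $\Z$ in degree zero, on which the generator $g\in G$ acts by $(-1)^e$. By \eqref{sphere} and (B2),
\begin{equation}\label{twist}
S^{i\alpha+j\beta}\wedge\MZ\simeq T^{i+j}\wedge\Zs{i-j}.
\end{equation}

The Brauer quotient $\Psi P=P^G/(1+g)P$ defines a symmetric monoidal exact functor $\Psi:\mathcal A\to D^b(\F_2)$, with $\Psi\Zs e=\F_2[e]$. It is the modular fixed point functor studied in \cite{BG}. The next lemma recognizes sums of spheres by an equality of Smith type. For the classification of such complexes modulo $2$, see \cite{DHM}.

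\begin{lemma}\label{smith}
Let $X\in\mathcal A$. Suppose that the homology of $X$ is a free abelian group $W$ in degree zero, on which $g$ acts by a scalar. If $\dim H_*(\Psi X)\le\operatorname{rank}W$, then equality holds and $X$ is a sum of complexes $\Zs e$.
\end{lemma}
\begin{proof}
After tensoring with $\Zs1$ if necessary, $g$ acts trivially. The fiber of the augmentation $\Zs2\to\Z$ is the exact complex $\Z\to\Z G\to\Z G\to\Z$ in degrees $2,\dots,-1$. Mapping it to a permutation module $P$ gives $P^G\to P\to P\to P^G$, a resolution of $\Psi P$. After twisting we obtain a long exact sequence
\begin{equation}\label{les}
\cdots\to\Hom(\Zs{e-2},X)\to\Hom(\Zs e,X)\xrightarrow{\ \Psi\ }H_e(\Psi X)\to\cdots.
\end{equation}

For even $e$, let $W(e)$ be the image of $\Hom(\Zs e,X)$ in $W$. These subgroups increase with $e$, and they contain $2W$ by the transfer. For $e\gg0$, maps $\Zs e\to X$ are the same as maps from the periodic free resolution of $\Z$, so $W(e)=W$. For $e\ll0$, any map $\Zs e\to X$ kills the term $\Z$ and so factors through a bounded free complex. It is then zero on Tate cohomology, which means that $W(e)=2W$.

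Choose a basis of $W/2$ adapted to this filtration and lift it to a basis of $W$. Represent each basis element by a map $x_i:\Zs{e_i}\to X$ with $e_i$ even and minimal. By \eqref{les} and the choice of basis, the $\Psi(x_i)$ are linearly independent. By hypothesis they form a basis of $H_*(\Psi X)$.

The cone $C$ of $\bigoplus\Zs{e_i}\to X$ is therefore acyclic, and so is $\Psi C$. By \eqref{les}, $\Hom(\Zs e,C[s])$ is independent of the even integer $e$. It vanishes for $e\gg0$ since $C$ is acyclic. Thus $\Hom(\Z,C[s])=\Hom(\Z G,C[s])=0$ for all $s$, and $C=0$.
\end{proof}

\subsection{An Adams spectral sequence}

Consider effective spectra $E$ such that $T^{-n}\wedge s_nE\in\mathcal A$ for all $n$. Their slices commute with field extension and with forgetting the action. Put
\[
\Psi_*E=\bigoplus_{n,e}H_e\Psi(T^{-n}\wedge s_nE),\qquad h(E)=\Psi_*(\MZ\wedge E).
\]
We call $n$ the weight and $e$ the degree. If $E$ and $E'$ are $\MZ$-modules in this class, the tensor product of their slice filtrations has $n$-effective terms and graded pieces in $T^n\wedge\mathcal A$. It is thus the slice filtration of $E\wedge_{\MZ}E'$, and
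$\Psi_*(E\wedge_{\MZ}E')=\Psi_*E\otimes\Psi_*E'$.

The spectra $\MZ\wedge\MZ$ and $\MZ\wedge M$ lie in this class, by (A3) and Proposition \ref{homology}. So do the $\MZ\wedge I^{\wedge s}\wedge M$. Since $I^{\wedge s}\wedge M$ is $s$-effective, the $\MZ$-Adams tower induces a finite filtration on each $s_nM$. Therefore $M$ lies in the class too.

By the K\"unneth formula, $\Gamma=h(\MZ)$ is a connected Hopf algebra and $h(E)$ is naturally a $\Gamma$-comodule. The Adams tower gives a spectral sequence, finite in each weight,
\begin{equation}\label{adams}
\Ext_{\Gamma^*}(h(M)^*,\F_2)\Longrightarrow\Psi_*M .
\end{equation}
Here $*$ is the graded dual, and a class in $\Ext^s$ of internal degree $e$ contributes to degree $e-s$. Nothing here depends on $k$, so we compute over $\C$. By (A2) we have an isomorphism of algebras
\[
\Gamma=\HH_{**}\MZ/\tau\cong\F_2[\xi_1,\xi_2,\dots]\otimes\textstyle\bigwedge(\tau_1,\tau_2,\dots).
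\]
Both $\xi_r$ and $\tau_r$ have weight $2^r-1$, and their degrees are $0$ and $1$.

A mod $2$ class $y:E\to S^{d+s}\wedge\HH$ defines a functional $[y]\in h(E)^*$: extend $y$ to $\MZ\wedge E$, apply $\Psi_*$, and project from $\Psi_*\HH=\F_2\oplus\F_2[1]$ to the first summand. Integral classes are first reduced modulo $2$. The $[c_\lambda\uu]$ form a basis of $h(M)^*$, of weight $|\lambda|$ and degree $o(\lambda)$. Let $\theta$ run over the Milnor operations dual to the monomials not involving $\tau_0$. Viewed as classes on $\MZ$, they give a basis $[\theta]$ of $\Gamma^*$. For an integral class $x$ we have
\begin{equation}\label{action}
[\theta]\cdot[x]=[\theta x].
\end{equation}
Indeed, for the identity of $\MZ$ this is the counit axiom. The general case follows by naturality, because $h(S^d)$ is one-dimensional and so is a trivial comodule.

\begin{proposition}\label{coalgebra}
$h(M)^*$ is a connected $\Gamma^*$-module coalgebra. The image of the algebra map $h(M)\to\Gamma$, dual to the action on $[\uu]$, contains
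\[
\Gamma'=\F_2[\xi_1^2,\xi_2^2,\dots]\otimes\textstyle\bigwedge(\tau_1,\tau_2,\dots).
\]
\end{proposition}
\begin{proof}
We read off the action from the mod $2$ Borel cohomology $\F_2[z][c_1,c_2,\dots]\uu$ of $\Re M$, where $z$ generates $H^1(B\Z/2,\F_2)$.

\emph{Step 1: the topological operations.} Let $P$ be the total Milnor operation, and write $\zeta_0=1$, $\zeta_{r+1}=\tau_r$ and $\zeta_r^2=\xi_r$. A Real line bundle gives a real plane bundle on the Borel construction, with $w_1=z$ and $w_2=t$ the first Chern class. Write $z=x+y$ and $t=xy$. Then $P$ multiplies both $t$ and the Thom class by
\[
\sum_{r\ge0}\zeta_r^2t^{2^r-1}+\sum_{0\le r<s}\zeta_r\zeta_s\,t^{2^r-1}\bigl(x^{2^{s-r}-1}+y^{2^{s-r}-1}\bigr)^{2^r}.
\]
We have $x^{2a+1}+y^{2a+1}=zt^a+(\text{lower powers of }t)$. So the $(r,s)$ term has $t$-degree $2^{s-1}-1$, which is the weight of $\zeta_s=\tau_{s-1}$.

Give $z$ and $\uu$ weight $0$, and $c_n$ weight $n$. By the splitting principle, the operation dual to a monomial of weight $w$ in the $\tau_r,\xi_r$ raises weight by at most $w$. Keep the terms where it raises weight by exactly $w$, and discard the monomials involving $\tau_0$. Since $\tau_r^2=\xi_{r+1}$ has more than twice the weight of $\tau_r$, the result is a multiplicative operation $\bar P$ with coefficients in $\Gamma$. In terms of Chern roots,
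\begin{equation}\label{Pbar}
\bar Pz=z,\quad\bar Pt_i=t_if(t_i),\quad\bar P\uu=\uu\prod_if(t_i),\qquad f(t)=1+\sum_{r\ge1}(\xi_r+z\tau_r)t^{2^r-1}.
\end{equation}
In degree $d$, a motivic operation realizes to the topological one conjugated by the Thom isomorphism of $|d|\sigma$. This multiplies $P$ by a power of $Pz/z$, and does not change $\bar P$.

\emph{Step 2: comparison.} Let $\theta$ have weight $w$ and degree $s$. By Proposition \ref{homology},
\[
\theta(c_\mu\uu)=\sum_{|\lambda|\le|\mu|+w}\gamma_\lambda\,c_\lambda\uu
\]
with coefficients in the mod $2$ Borel motivic cohomology of $\C$. Only the terms with $|\lambda|=|\mu|+w$ contribute to \eqref{action} or to $\bar P$. For these, $\gamma_\lambda$ is a map $\Zs\delta\to\Z/2[s]$ in $\mathcal A$, where $\delta=o(\lambda)-o(\mu)$. Its realization is its image in the derived category of $\Z G$, a multiple of $z^s$.

Inspect the complexes $\Zs\delta$. If $\delta<s$, the realization is zero: either $s>0$ and $\gamma_\lambda=0$, or $s=0$ and the degree zero cycle $1\pm g$ maps to zero in $\F_2$. If $\delta=s$, the group of maps is $\F_2$, and both realization and $[-]$ detect its generator. If $\delta\ne s$, then $[\gamma_\lambda]=0$ for degree reasons.

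Now introduce a second grading, in which $c_\lambda\uu$ has degree $o(\lambda)$ and $z$ has degree $-1$. We have shown that $\bar P$ does not lower this degree. We have also shown that its degree-preserving part, at $z=1$, gives the action of $\Gamma^*$ on $h(M)^*$. The Whitney coproduct, with $\uu\mapsto\uu\otimes\uu$, commutes with $\bar P$ by \eqref{Pbar}. It does not lower the second degree either. Its degree-preserving part therefore makes $h(M)^*$ a module coalgebra.

\emph{Step 3: the image.} The functional dual to $[c_n\uu]$ maps to the coefficient of $z^{o(n)}c_n$ in $\prod f(t_i)$. Write $f=f_0+zf_1$. Then $f^2=f_0^2$, so $1/f=f_0/f_0^2+zf_1/f_0^2$. Apply \eqref{newton}. For $n=2^{r+1}-2$ we get $\xi_r^2$ plus a polynomial in the $\xi_s^2$ with $s<r$. For $n=2^r-1$ we get $\tau_r$ plus a polynomial in the $\xi_s^2$ and $\tau_s$ with $s<r$. These elements generate $\Gamma'$.
\end{proof}

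\begin{theorem}\label{borel}
$\displaystyle s_n(\EG_+\wedge M)\simeq\bigoplus_{\lambda\vdash n}\EG_+\wedge S^{d(\lambda)}\wedge\MB$.
\end{theorem}
\begin{proof}
Let $q_r\in\Gamma^*$ be the primitive dual to $\xi_r$. All primitives have odd weight, so $q_r^2=[q_r,q_s]=0$. The $q_r$ thus generate an exterior Hopf subalgebra $\Lambda$, and $\Gamma^*$ is free over $\Lambda$. The quotient $\Gamma^*/\Gamma^*\Lambda^+$ has the same Poincar\'e series as $\Gamma'$.

In $h(M)^*$, weight and degree have the same parity. Since $q_r$ has odd weight and degree zero, $\Lambda^+$ acts trivially. By Proposition \ref{coalgebra} and a dimension count, the annihilator of $[\uu]$ is exactly $\Gamma^*\Lambda^+$. This is then the annihilator of all of $h(M)^*$, so it is a Hopf ideal. By Milnor--Moore, $h(M)^*$ is free over $\Gamma^*/\Gamma^*\Lambda^+$. By \eqref{series}, it has one generator of weight $|\lambda|$ and degree $e(\lambda)$ for each $\lambda$ with $r(\lambda)=\infty$.

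By change of rings, each generator contributes a copy of $\Ext_\Lambda(\F_2,\F_2)$ to \eqref{adams}. This is a polynomial algebra on classes of weight $2^r-1$ and degree $-1=e(2^r-1)$. So in weight $n$ the left side of \eqref{adams} has a basis indexed by the partitions $\lambda\vdash n$, in degrees $e(\lambda)$. For $X=T^{-n}\wedge s_nM$ we conclude that
\[
\dim H_*(\Psi X)\le\operatorname{rank}L_n.
\]

By (A3), the homology of $X$ is $L_n$ in degree zero. The Hurewicz map embeds it in the homology of $T^{-n}\wedge s_n(\MZ\wedge M)=\bigoplus_{\lambda\vdash n}\Zs{o(\lambda)}$, so $g$ acts by $(-1)^n$. By Lemma \ref{smith}, $X$ is a sum of complexes $\Zs e$ and the inequality is an equality. Hence \eqref{adams} degenerates and $X\cong\bigoplus_{\lambda\vdash n}\Zs{e(\lambda)}$. Now use \eqref{twist}.
\end{proof}

\begin{remark}\label{forced}
By \eqref{twist}, $\Psi_*(S^{i\alpha+j\beta}\wedge\MZ)$ is one-dimensional, of weight $i+j$ and degree $i-j$. So the degrees in Theorems \ref{borel} and \ref{main} are unique up to order.
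\end{remark}

\section{The slices of $\MGLR$}

In this section we prove Theorem \ref{main}. We extend the tower of Theorem \ref{borel} from the free part to $M$, one stage at a time. The point to be proved is that the weights found in Sections 3 and 4 are matched by the differentials of (R2).

\subsection{Bases adapted to the differentials}

If $r=r(\lambda)$ is finite, let $\lambda'$ be $\lambda$ with one part $2^r-1$ removed. Then $r(\lambda')\ge r$ and $j(\lambda)=j(\lambda')+2^{r-1}$. Call a family $x_\lambda\in V_{|\lambda|}$, indexed by the partitions with $|\lambda|<n$, \emph{adapted} if
\begin{enumerate}
\item[(i)] $x_\lambda\equiv v_rx_{\lambda'}$ modulo $\mathfrak a_{r-1}$ whenever $r=r(\lambda)<\infty$;
\item[(ii)] the $x_\lambda$ with $r(\lambda)=\infty$ map to a basis of $V/\mathfrak a_\infty$ in degrees below $n$.
\end{enumerate}
Multiplication by $v_r$ identifies $V/\mathfrak a_{r-1}$ with $\mathfrak a_r/\mathfrak a_{r-1}$. By induction on the degree, the $x_\lambda$ with $r(\lambda)=r$ map to a basis of $\mathfrak a_r/\mathfrak a_{r-1}$. In particular an adapted family is a basis of $V$ in degrees below $n$.

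Before the $r$-th family of differentials, the spectral sequence (R2) is $(V/\mathfrak a_{r-1})[b^{2^{r-1}}]$. In filtrations below $n$, its nonzero differentials on the basis $b^sx_\lambda$ are therefore exactly
\begin{equation}\label{diff}
b^sx_{\lambda'}\longmapsto b^{s-2^{r-1}}x_\lambda,\qquad r=r(\lambda),\quad s\equiv2^{r-1}\bmod2^r .
\end{equation}
Give $b^sx_\lambda$ the weight $s+j(\lambda)$. The two sides of \eqref{diff} then have the same weight.

\subsection{Proof of the slice theorem}

Put $W_n=\bigoplus_{\lambda\vdash n}S^{d(\lambda)}\wedge\MB$.

\begin{proposition}\label{tower}
Over $\Q$ there are cofiber sequences $F_{n+1}\to F_n\to W_n$, with $F_0=M$, such that for all $n$:
\begin{enumerate}
\item[(a)] $\EG_+\wedge F_n=f_n(\EG_+\wedge M)$ and $\Re F_n=P_n\Re M$;
\item[(b)] $\pi_{p,*}(\Phi F_n)_\C=0$ for $p<n$, and $\Phi F_n\in\mathcal T_n$;
\item[(c)] there is an adapted family $(x_\lambda)_{|\lambda|<n}$ such that, for $m<n$, the image $V_m^q$ of $\pi_{m,q}(\Phi W_m)_\C$ in $\pi_m\Phi\Re W_m=V_m$ is spanned by the $x_\lambda$ with $\lambda\vdash m$ and $j(\lambda)\ge q$.
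\end{enumerate}
\end{proposition}
\begin{proof}
For $n=0$ use Remark \ref{range} and Proposition \ref{thom}. Suppose that $F_0,\dots,F_n$ have been constructed. All motivic homotopy groups in this proof are taken over $\C$.

\emph{Step 1: the next stage.} Theorem \ref{borel} gives a map $\EG_+\wedge F_n\to W_n$. The obstruction to extending it over $F_n$ lies in $[\Et\wedge F_n,\Sigma W_n]$. This group vanishes by (b) and Lemma \ref{vanish}(a). Let $F_{n+1}$ be the fiber of the extension. Its free part is $f_{n+1}(\EG_+\wedge M)$.

For any $N>n$, the underlying spectrum of $F_{n+1}$ is an extension of the slices $T^m\wedge\MZ\otimes L_m$, $n<m<N$, and of an $N$-effective $(-1)$-connective spectrum. By (A4) the last one has $(N-1)$-connective realization. So the underlying spectrum of $\Re F_{n+1}$ is $(2n+2)$-connective. The map $\Re F_n\to\Re W_n$ factors through the slice in (R1), since its target is a $2n$-slice. The resulting map between sums of copies of $S^{n(1+\sigma)}\wedge\HB$ is an underlying equivalence, and hence an equivalence. This proves (a) for $n+1$.

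By Lemma \ref{phiMZ}, for $m\le n$ realization identifies $\pi_{m+2s,q}\Phi W_m$ with $b^sV_m^{q-s}$ for $s\ge0$, and all other homotopy groups of $\Phi W_m$ vanish. Moreover
\begin{equation}\label{dim}
\dim V_n^q=\#\{\lambda\vdash n:j(\lambda)\ge q\}.
\end{equation}

\emph{Step 2: the truncation $Y=\Phi(M/F_n)$.} Fix $q$. The finite spectral sequence for $\pi_{*,q}Y$ maps to the truncation of (R2) to filtrations below $n$. By (c), on the first page this map is the inclusion of the span of the $b^sx_\lambda$ of weight at least $q$. The differentials \eqref{diff} pair basis elements of equal weight. By induction the same description therefore holds on every page. In particular $\pi_{p,q}Y\to\pi_p\Re Y$ is injective.

Consider a surviving basis element $b^sx_\mu$ of degree $2s+|\mu|=n+1$. As $|\mu|<n$, we have $s>0$. Let $2^{r-1}$ be the largest power of $2$ dividing $s$. The element is not a boundary, so $r(\mu)\ge r$. Its differential must leave the truncation, so $|\mu|+2^r-1\ge n$. This forces $s=2^{r-1}$. Thus the survivors of degree $n+1$ are exactly
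\begin{equation}\label{surv}
b^{2^{r-1}}x_{\lambda'}\qquad(\lambda\vdash n,\ r=r(\lambda)<\infty),
\end{equation}
and such an element has weight $j(\lambda)$.

\emph{Step 3: extending the basis.} Let $\lambda\vdash n$. We construct $x_\lambda$ in the image of $\pi_{n,j(\lambda)}\Phi F_n\to V_n^{j(\lambda)}$.

If $r(\lambda)<\infty$, lift the survivor \eqref{surv} to $\pi_{n+1,j(\lambda)}\Phi(F_{|\lambda'|}/F_n)$. Take its boundary in $\pi_{n,j(\lambda)}\Phi F_n$, and let $x_\lambda$ be the image in $V_n$. It represents the topological differential on \eqref{surv}, so (i) holds.

If $r(\lambda)=\infty$, take the generator in $\pi_{n,j(\lambda)}\Phi M$ of the corresponding summand in Proposition \ref{thom}. These generators realize to a basis of $\pi_n\mathrm{MO}$, which lies in filtration $n$. By the injectivity in Step 2 they map to zero in $Y$, and so they lift to $\Phi F_n$. Their images $x_\lambda$ satisfy (ii).

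The extended family is adapted, so the $x_\lambda$ with $\lambda\vdash n$ form a basis of $V_n$. The subspaces $V_n^q$ decrease with $q$, and \eqref{dim} now gives (c) for $n+1$.

\emph{Step 4: connectivity.} By Step 2, the construction of Step 3 can also be carried out in any weight $q\le j(\lambda)$. It yields elements that again satisfy (i) and (ii), and that are therefore linearly independent. By \eqref{dim}, the map
\[
\pi_{n,q}\Phi F_n\longrightarrow\pi_{n,q}\Phi W_n=V_n^q
\]
is surjective. In the exact sequence $\pi_{n+1,q}Y\to\pi_{n,q}\Phi F_n\to\pi_{n,q}\Phi M$, the lengths of the outer groups add up to \eqref{dim}, by \eqref{surv} and Proposition \ref{thom}. So the map is bijective. Since $\pi_{n+1,*}\Phi W_n=0$, we get $\pi_{p,*}\Phi F_{n+1}=0$ for $p\le n$.

Finally, $\Phi F_{n+1}$ is an effective object of $\mathcal H$, by Proposition \ref{thom} and Lemma \ref{phiMZ}. Lemma \ref{hurewicz}(b) gives $\Phi F_{n+1}\in\mathcal T_{n+1}$.
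\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{crit} we have $F_n\in\mathcal S_n$ over $\Q$, and hence over $k$. The spectrum $M/F_n$ is an extension of the $W_m$ with $m<n$. By Lemma \ref{vanish}(b) it is right orthogonal to $\mathcal S_n$. Thus $F_n=P_nM$ and $P^n_nM=W_n$.
\end{proof}

\section{Convergence and completion}

In this section we prove Theorem \ref{conv} and Corollary \ref{quillen}. We assume that $k(\sqrt{-1})$ has finite $2$-cohomological dimension. The following lemma reduces the vanishing of a limit to a computation over $\C$.

\begin{lemma}\label{rigid}
Let $(Y_n)$ be a tower in $\mathcal H$ such that $(\pi_{p,q}(Y_n)_\C)_n$ is pro-zero for all $p,q$. Then $Z=\lim_n(Y_n)_k$ is zero.
\end{lemma}
\begin{proof}
Fix a smooth $k$-scheme $X$. For a spectrum $Y$, let $Y_{[q]}$ be the sheaf of spectra $X'\mapsto\operatorname{map}(S_t^q\wedge X'_+,Y_k)$. The point $-1\in\mathbb G_m$ gives maps $\rho:Y_{[q+1]}\to Y_{[q]}$. We have $\lim_qY_{[q]}(X)=0$ for $Y\in\mathcal H$, since $(\Sigma^{p,w}\HH)_{[q]}=0$ for $q>w$ and admissible sums are products. So $\lim_qZ_{[q]}(X)=0$. It suffices to prove that $\rho:Z_{[q+1]}(X)\to Z_{[q]}(X)$ is an equivalence for all $q$.

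For $Y\in\mathcal H$ and $q\le w$, realization gives natural isomorphisms
\begin{equation}\label{high}
\pi_{p,q}(f_wY)_\C\cong\pi_p\Re f_wY\cong\pi_{p,w}Y_\C ,
\end{equation}
as one checks on admissible sums. Write $s_wY_n=\Sigma^{0,w}\MZ\otimes K_n$, where $(K_n)$ is a tower of complexes whose homology groups are finite $2$-groups. We have $H_pK_n=\pi_{p,w}(s_wY_n)_\C$, which is pro-zero by \eqref{high}. Mod $2$ motivic cohomology of $X$ in a fixed weight is bounded. It follows that $\lim_n(s_wY_n)_{[q]}(X)=0$. So in computing $Z_{[q]}(X)$ and $Z_{[q+1]}(X)$ we may replace $Y_n$ by $Y_n'=f_wY_n$, with $w$ as large as we please.

Let $(-)^{\text{\'et}}$ denote \'etale hypersheafification. By (A1), the homotopy sheaves of $(Y'_n)_{[q]}^{\text{\'et}}$ are pulled back from finite Galois modules over $\Q$, whose underlying groups are those in \eqref{high}. They are pro-zero. The descent spectral sequence has finitely many columns on $X_{k(\sqrt{-1})}$, so $\lim_n(Y'_n)_{[q]}^{\text{\'et}}$ vanishes on that scheme. By Galois descent it vanishes on $X$. Therefore $Z_{[q]}(X)=\lim_nD_q(Y'_n)$, where $D_q(Y)$ is the fiber of $Y_{[q]}(X)\to Y_{[q]}^{\text{\'et}}(X)$. The same holds for $q+1$.

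By (A1), $D_q(\Sigma^{p,w'}\HH)$ is a shift of the Nisnevich cohomology of the part in degrees $>w'-q$ of the derived direct image of $\Z/2$. Let $c$ bound the $2$-cohomological dimension of $K(\sqrt{-1})$, for the function fields $K$ of the \'etale $X$-schemes. Then $\rho:H^s(K,\Z/2)\to H^{s+1}(K,\Z/2)$ is bijective for $s>c$. The same follows for the cohomology sheaves on $X$, because they are homotopy invariant sheaves with transfers. Hence $\rho:D_{q+1}\to D_q$ is an equivalence on $\Sigma^{p,w'}\HH$ for $w'>q+c+1$.

The functors $D_q$ take $w$-effective admissible sums to products, since $p_i\to\infty$ and the \'etale cohomological dimension is locally finite. So for $w>q+c+1$ the map $\rho$ is an equivalence on every $Y'_n$. This finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}(a)]
The spectra $P^nM$ are $\eta$-complete, since $\eta$ acts trivially on $\MB$. We must show that $Z=\lim_nF_n/\eta$ vanishes.

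Let $X$ be a free smooth $G$-scheme and put $R(E)=F(X_+,E)^G$. This depends only on $\EG_+\wedge E$. By equivariant resolution of singularities and purity, $X_+$ lies in the thick subcategory generated by Thom spectra over smooth projective $G$-schemes. It is therefore dualizable \cite{Ho17}. Its dual is compact, hence bounded below. By (G3), $R$ preserves limits and colimits and lowers connectivity by a bounded amount. It also commutes with smashing with the cellular spectrum $I$.

Work with free spectra, as in Section 4. By Proposition \ref{homology}, $f_N(\MZ\wedge M)$ is $N/2$-connective. The module $\MZ\wedge I^{\wedge s}$ is built from the $\Sigma^{p,q}\MZ$ with $q\ge0$ and $p\ge2q-s$. So $f_N(\MZ\wedge I^{\wedge s}\wedge M)$ is $(N/2-s)$-connective. For $E_s=M/(I^{\wedge s}\wedge M)$ it follows that $R(E_s)\simeq\lim_NR(E_s/f_NE_s)$. On the other hand $M/f_NM\simeq E_s/f_NE_s$ for $s\ge N$. Interchanging the limits and using (A4), we get
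\[
\lim_NR(M/f_NM)\simeq\lim_sR(E_s)\simeq R(M)^\wedge_\eta
\]
under $R(M)$. Thus $R(Z)=0$ for all free $X$, and $Z$ is local.

Consequently $Z^G\simeq(T^{N\sigma}\wedge Z)^G=\lim_n(T^{N\sigma}\wedge F_n/\eta)^G$ for every $N$. Consider the cofiber sequences
\[
(\EG_+\wedge T^{N\sigma}\wedge F_n/\eta)^G\to(T^{N\sigma}\wedge F_n/\eta)^G\to\Phi F_n/\eta .
\]
The limit of the right terms is zero, by Proposition \ref{tower}(b) and Lemma \ref{rigid}. The spectra $M$ and $W_m$ are $0$-connective, so each $F_n$ is $(-1)$-connective. On free schemes $T^{N\sigma}$ is locally $T^N$. By (G3) the left terms are therefore $(N-1)$-connective for all $n$. For a smooth scheme $X'$, Morel's connectivity theorem now gives $[\Sigma^{p,q}X'_+,Z^G]=0$ when $p-q<N-2-\dim X'$. As $N$ is arbitrary, $Z^G=0$. Since $Z$ is local, $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}(b)]
The fiber of the map is the local spectrum $F(\Et,M^\wedge_\eta)$. By (a), its fixed points are the limit of the spectra $Y_n=F(\Et,M/F_n)^G$. By Lemma \ref{phiMZ}, these come from a tower in $\mathcal H$. We verify the hypothesis of Lemma \ref{rigid}.

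The topological counterpart of $Y_n$ is the fiber of the map from geometric fixed points to the Tate spectrum. The differentials \eqref{diff} hold in the Tate spectral sequence for all $s\in\Z$, and they preserve each of the conditions $s\ge0$ and $s<0$. So, up to a shift by one, the spectral sequence of the fiber is the part spanned by the $b^sx_\lambda$ with $s<0$.

For $s<0$ and $q\le s$, the realization of the group $\pi_{2s-1,q}F(\Et,\MB)^G$ is the map
\[
\widetilde H^{-2s,-q}(\BG_\C,\Z)\to\widetilde H^{-2s}(B\Z/2,\Z).
\]
It is an isomorphism of groups of order two, as one sees from the Bockstein of the mod $2$ class of degree $-2s-1$. As in Step 2 of Proposition \ref{tower}, the spectral sequence for $\pi_{*,q}(Y_n)_\C$ is then spanned by the $b^sx_\lambda$ with $s<0$, $|\lambda|<n$ and weight at least $q$. Its differentials are \eqref{diff}.

Every $b^sx_\lambda$ with $s\ne0$ is a source or a target in \eqref{diff}. Given $p$ and $n$, only finitely many of them have degree $p$ and filtration below $n$. For $n'$ large, none of these survives in the spectral sequence of $Y_{n'}$. Hence $\pi_{p,q}(Y_{n'})_\C\to\pi_{p,q}(Y_n)_\C$ is zero.
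\end{proof}

\subsection{The real and the complex numbers}

For $k=\R$, smashing the tower with the mod $2$ Moore spectrum gives
\[
\bigoplus_{\lambda\vdash n}H_G^{\star+d(\lambda)}(\R,\Z/2)\Longrightarrow(\MGLR^\wedge_\eta/2)^\star(\R).
\]
The groups on the left are determined in \cite{DV}. They are finite, so there are no $\lim^1$ terms, and the abutment is the limit of the groups $(P^nM/2)^\star(\R)$. We do not determine the differentials of this spectral sequence. Over $\C$, the spectral sequence collapses in the degrees $i\alpha+j\beta$.

\begin{proof}[Proof of Corollary \ref{quillen}]
Let $d'=i'\alpha+j'\beta$, $m=|d'|$ and $s\in\{0,1\}$. We compute $H_G^{d'+s}(\C,\Z_2)$. It vanishes for $m<0$ by Lemma \ref{vanish}(b).

By \cite{HVO2}, realization is an isomorphism modulo $2$, and hence $2$-adically, in the weights $j'+i'\sigma$ with $j'\ge0$ and $m\ge0$. In that range our group is the Bredon cohomology group $H^{m+s+m\sigma}(\mathrm{pt},\underline{\Z}_2)$. If $j'<0$ and $m\ge0$, Lemma \ref{phiMZ} and (B2) move it to weight $m\sigma$, where it becomes $H^{(m+s-2j')+(m+2j')\sigma}(\mathrm{pt},\underline\Z_2)$.

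The group $H^{a+p\sigma}(\mathrm{pt},\underline\Z_2)$ vanishes when $a>0$ and $a+p>0$. So our group is zero unless $m=s=0$. In that case it is $\Z_2$. Forgetting the action is then bijective if $j'\ge0$, and is multiplication by $2$ if $j'<0$.

Put $d=i\alpha+j\beta$ and $d'=d(\lambda)-d$. After $2$-completion, only $W_n$ contributes to $\pi_d$, and no slice contributes to $\pi_{d-1}$. So $\pi_dW_n$ surjects onto $\pi_dP^NM$ for $N\ge n$. It also injects, since it injects into the underlying group $L_n\otimes\Z_2$. Its image there is the sum of $\Z_2$ for each $\lambda$ with $j(\lambda)\ge j$, and of $2\Z_2$ for each other $\lambda$. All homotopy groups in the tower are finitely generated $\Z_2$-modules, so $\lim^1$ vanishes. Theorem \ref{conv}(a) completes the proof.
\end{proof}

\end{document}
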